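\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\st}{\sigma_\theta^2}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Distortion Floor and Energy Efficiency in Distributed Sensing without Carrier Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The estimation of a Gaussian source by $K$ noisy sensors that share a Rayleigh fading channel is studied. The sensors are not carrier-synchronized, the fading is known only at the fusion center, and arbitrary block codes are allowed. With orthogonal access, the distortion of a growing network is known to stall at a floor inversely proportional to the total energy. The lowest floor attainable by any scheme is found here in two cases. With unlimited bandwidth and total energy $\En$ per sample, it is exactly $\st e^{-2\En}$, the Shannon limit of a single sensor with a noiseless observation. With $b$ channel uses per sample and total power $P$, it is of order $(\log P)^{-(1+2b)}$, whereas orthogonal access gives $(\log P)^{-1}$. Both floors are reached by letting sensors volunteer anonymously. A converse for finite networks is then proved. It shows that, with fixed bandwidth and fixed power per sensor, the optimal distortion is of order $1/\log K$. In that regime digital time division is order-optimal, and no code recovers the $1/K$ decay of synchronized analog transmission.
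\end{abstract}

\begin{IEEEkeywords}
Distributed estimation, distortion floor, energy efficiency, joint source-channel coding, CEO problem.
\end{IEEEkeywords}

\section{Introduction}

In a wireless sensor network, many nodes measure a common quantity in noise and report to a fusion center. Each added node brings a new measurement, but it also takes a share of the power and the bandwidth. A basic question is how much accuracy more nodes can buy when these resources are fixed.

The answer is known at two extremes. If the sensors use orthogonal channels, separate source and channel coding is optimal \cite{XL}, and the task reduces to the quadratic Gaussian CEO problem \cite{VB,Oo,PTR}. The distortion then falls only inversely with the sum rate. If the signals add coherently, amplify-and-forward transmission attains distortion of order $1/K$, while separate coding attains $1/\log K$ \cite{GV}. Coherent analog schemes are studied further in \cite{Ga,XCLG,LD}.

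Coherent addition requires the sensors to align their carriers at the receiver. To avoid this requirement, Cui, Xiao, Goldsmith, Luo and Poor \cite{Cui} studied amplify-and-forward transmission over orthogonal fading channels. They found that, as $K\to\infty$, the distortion tends to a floor inversely proportional to the total power. They also noted that the non-orthogonal schemes known to remove the floor need carrier synchronization. This leaves the middle case, in which unsynchronized sensors transmit on top of each other. Particular schemes of this kind have been analyzed, from type-based access \cite{MT} to recent noncoherent aggregation \cite{DCL,AA}, and separation theorems are known for lossless transmission with unknown phases \cite{SAM}. To our knowledge, the optimal distortion scaling of the Gaussian sensor network has not been determined in this case.

In this paper we optimize over all block codes. We first show that, with unlimited bandwidth, the floor falls exponentially with the energy and equals the point-to-point Shannon limit. We then find the exact order of the floor at fixed bandwidth. Finally we show that these gains need very large networks: if $K$ is at most polynomial in the power, no code beats time division by more than a constant factor.

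Our scheme draws on sensor censoring \cite{RWB}, the likelihood encoder \cite{SCP} and unsourced random access \cite{Po}. Its channel inputs are those familiar from capacity per unit cost \cite{Ve} and from the double-logarithmic capacity of noncoherent fading \cite{LM}. Our converse replaces the fading channel by a public discussion among the sensors. It uses reverse hypercontractivity \cite{Bo}, following its use for relay channels in \cite{LO}; an averaging argument of the kind used for projections \cite{Ka} and aligned images \cite{DJ}; and prediction with sleeping experts \cite{FSSW}.

Section II gives the model. Section III treats fixed total energy and introduces the scheme. Section IV treats fixed bandwidth, Section V treats finite networks, and Section VI concludes. The proofs are in the Appendix.

\section{System Model}

The source is a block $\theta\in\mathbb R^n$ of i.i.d.\ $\mathcal N(0,\st)$ samples. Sensor $k$ observes
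\[
x_k=\theta+\sigma\omega_k,\qquad k=1,\dots,K,
\]
where $\sigma>0$ and the $\omega_k$ are independent standard Gaussian vectors. It maps $x_k$ to $N=\lfloor bn\rfloor\ge1$ complex channel inputs by an arbitrary, possibly randomized, rule. Let $u_t\in\mathbb C^K$ collect the inputs at time $t$. The fusion center receives
\begin{equation}
y_t=h_t^{T}u_t+z_t,\qquad t=1,\dots,N.
\end{equation}
The noises $z_t$ and the entries of the $h_t$ are i.i.d.\ $\CN(0,1)$. As in \cite{Cui}, the fading is thus independent over sensors and over time. The fusion center knows $h=(h_t)$. The sensors do not, and there is no feedback. The total power constraint is $\sum_t\E|u_t|^2\le NP$, and the distortion of an estimate $\hat\theta(y,h)$ is $D=\E|\hat\theta-\theta|^2/n$. Unlike \cite{Cui}, we allow coding across samples.

We use the following notation. Logarithms are natural and $|\cdot|$ is the Euclidean norm.
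\begin{itemize}
\item $\gamma=\st/\sigma^2$: observation SNR;
\item $\En=bP$: total energy per source sample;
\item $\ell=\log(e(1+P))$;
\item $D^*(K,b,P)$: infimum of $D$ over all block lengths and codes;
\item $D_\infty(b,P)=\lim_{K\to\infty}D^*(K,b,P)$: the distortion floor. The limit exists because sensors may stay silent.
\end{itemize}

Two benchmarks will be useful. Since $\E|y_t|^2=1+\E|u_t|^2$, we have $I(\theta;y|h)\le N\log(1+P)$. Hence every code satisfies
\begin{equation}\label{cut}
D\ge\st(1+P)^{-2b}\ge\st e^{-2\En}.
\end{equation}
If each channel use is reserved for one sensor, or if the fusion center decodes a separate message from each sensor, the CEO converse \cite{XL,Oo,PTR} gives, for every $K$,
\begin{equation}\label{orth}
\frac1D\le\frac1{\st}+\frac{2b\log(1+P)}{\sigma^2}\le\frac1{\st}+\frac{2\En}{\sigma^2}.
\end{equation}

\section{Fixed Total Energy: The Shannon Limit}

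We begin with the regime of \cite{Cui}, in which the bandwidth grows with the network and the energy does not. \emph{Is the $1/\En$ floor in (\ref{orth}) the price of having no synchronization?} It is not.

\begin{theorem}\label{wide}
For every $\En>0$ and every observation SNR,
\[
\lim_{b\to\infty}D_\infty(b,\En/b)=\lim_{K\to\infty}D^*(K,K,\En/K)=\st e^{-2\En}.
\]
\end{theorem}

The proof is in Appendix B. It rests on the following scheme, which is used again in Section IV.

Fix an integer $J\ge8$, a variance $\nu>\sigma^2$, a small $\eps>0$, and a finitely supported distribution for a channel symbol $a$. Put
\[
\lambda=J+J^{2/3},\qquad I_c=\tfrac12\log(1+\st/\nu),\qquad M=\lceil e^{n(I_c+\eps)}\rceil .
\]
Let $p_0$ and $\varphi$ be the densities of $\mathcal N(0,(\st+\nu)I)$ and $\mathcal N(0,(\nu-\sigma^2)I)$ on $\mathbb R^n$. Draw source codewords $c(1),\dots,c(M)$ independently from $p_0$. Independently draw channel codewords $a(1),\dots,a(M)\in\mathbb C^N$ with i.i.d.\ entries. All sensors share these codebooks. Sensor $k$ transmits $a(m)$ with probability
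\begin{equation}\label{vol}
\frac{\lambda}{KM}\,\frac{\varphi(c(m)-x_k)}{p_0(c(m))},\qquad m=1,\dots,M,
\end{equation}
and is otherwise silent. It also stays silent if these numbers sum to more than one. For a fixed codebook this never happens once $K$ is large. We call a transmitting sensor a \emph{volunteer}.

About $\lambda$ sensors volunteer, and their source codewords look like independent copies of $\theta+\mathcal N(0,\nu I)$. A sensor named in advance would need a codebook of rate $I(x_k;c)/n$ to produce such a copy. Here the rate is only $I(\theta;c)/n$. The difference is absorbed in the identity of the volunteer, which the fusion center never learns.

To state the performance, let $\mathcal L$ be the set of integers $L$ with $J<L\le J+2J^{2/3}$. Let $\delta_J$ be the probability that a Poisson variable of mean $\lambda$ falls outside $\mathcal L$. Chebyshev's inequality gives $\delta_J\to0$ as $J\to\infty$. For i.i.d.\ symbols $a_j$ and unrevealed i.i.d.\ $\CN(0,1)$ variables $h_j,z$, define
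\[
I_L=I\Big(a_1;\sum_{j=1}^Lh_ja_j+z\Big),\qquad I_{\min}=\min_{L\in\mathcal L}I_L .
\]

\begin{proposition}\label{scheme}
Suppose that the fusion center holds a preliminary estimate $S$ with $\Prob\{|\theta-S|^2\le nD_0\}\to1$ as $n\to\infty$, and that $(\theta,S)$ is independent of the noises and fading of the sensors above. Let $\Gamma>1$ satisfy
\[
\nu:=\frac{JD_0}{\Gamma-1}>\sigma^2,\qquad 2bJI_{\min}>\log\Gamma .
\]
Then for every $P>\lambda\E|a|^2$ and $\eta>0$ there are $n$, $K$ and a code of power $P$ with distortion at most $D_0/\Gamma+8\st\delta_J+\eta$.
\end{proposition}

The proof is in Appendix A. We draw three conclusions.
\begin{itemize}
\item Sharing the $K$ channels, instead of assigning them, lowers the floor from order $1/\En$ to $\st e^{-2\En}$.
\item The floor does not depend on the observation noise.
\item The fusion center does not need to know the fading to reach it.
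\end{itemize}

\section{Fixed Bandwidth: Identified Gain + Anonymous Gain}

We now hold $b$ fixed. With synchronization the floor is zero \cite{XCLG}. Without it, (\ref{cut}) and (\ref{orth}) leave a gap between $P^{-2b}$ and $1/\log P$. Neither end is the right answer.

\begin{theorem}\label{narrow}
For fixed $b$, $\st$ and $\sigma^2$,
\[
D_\infty(b,P)=\Theta\big((\log P)^{-(1+2b)}\big)\qquad\text{as }P\to\infty .
\]
Moreover, there is an absolute constant $\kappa$ such that every code, for all $K$, $n$, $b$ and $P$, satisfies
\begin{equation}\label{conv1}
\frac1D\le\kappa^{1+b}\Big(\frac1{\st}+\frac{\ell}{\sigma^2}\Big)\ell^{2b}.
\end{equation}
\end{theorem}

Achievability is proved in Appendix C and the converse in Appendix D. The exponent is the sum of two gains.
\begin{itemize}
\item \emph{Identified gain.} A sensor known to the fusion center is received coherently, at about $\log P$ nats per channel use. It must spend this rate on its noise as well as on the source. Such sensors reduce the distortion by a factor of order $\log P$.
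\item \emph{Anonymous gain.} The fusion center cannot tell which fading coefficient belongs to a volunteer, so volunteers deliver only about $\log\log P$ nats per channel use. All of this rate describes the source. It reduces the distortion by a further factor of order $e^{2b\log\log P}=(\log P)^{2b}$.
\end{itemize}
The two kinds of sensors can be superposed at different power levels, so the gains multiply. The bound (\ref{conv1}) shows that there is no third source of gain.

\section{Finite Networks: Order-Optimality of Time Division}

The anonymous gain relies on finding sensors with rare observations. The next theorem limits what a network of given size can obtain.

\begin{theorem}\label{finite}
There is an absolute constant $\kappa$ such that every code satisfies
\begin{equation}\label{conv2}
\frac1D\le\kappa^{1+b}\Big(\frac1{\st}+\frac{\ell+\log K}{\sigma^2}\Big).
\end{equation}
For fixed $b$, $\st$, $\sigma^2$ and $\alpha>0$, we have $D^*(K,b,P)=\Theta(1/\min\{K,\log P\})$ as $P\to\infty$, uniformly over $K\le P^\alpha$. In particular, with a fixed power $P_0>0$ per sensor,
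\[
D^*(K,b,KP_0)=\Theta(1/\log K)\qquad\text{as }K\to\infty .
\]
\end{theorem}

The bound (\ref{conv2}) is proved in Appendix D. Together with the centralized bound $1/D\le1/\st+K/\sigma^2$, it gives the lower bounds on $D^*$. The matching upper bounds come from the time-division layer of Appendix C.

Thus the exponential advantage of analog over digital transmission found in \cite{GV} depends on transmitter phase knowledge. Without that knowledge, no nonlinear mapping or block code restores it.

\subsection*{Practical Issues}

The floors of Sections III and IV are limits as $K\to\infty$, and our scheme uses a very large number of sensors. Some such cost is unavoidable: by (\ref{conv2}), reaching the order in Theorem \ref{narrow} requires $\log K$ of order at least $(\log P)^{1+2b}$. We do not determine $D^*$ between this floor and the regime $K\le P^\alpha$, and we have not optimized $\kappa$. The converses assume fading that is independent over time. They do not cover long coherence times or feedback.

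\section{Conclusions}

We have determined the distortion floor of a Gaussian sensor network without carrier synchronization, exactly for unlimited bandwidth and in order for fixed bandwidth. In both cases anonymous access beats orthogonal access by an unbounded factor. With fixed bandwidth and fixed power per sensor, on the other hand, the optimal distortion is of order $1/\log K$, and digital time division attains it.

\section*{Appendix}

\subsection*{A. Proof of Proposition \ref{scheme}}

We average over the codebooks. The symbol $o(1)$ refers to $K\to\infty$ followed by $n\to\infty$.

\emph{Step 1: a planted model.} Let $\rho(c,\theta)$ be the $\mathcal N(\theta,\nu I)$ density at $c$ divided by $p_0(c)$, and put $Z=M^{-1}\sum_m\rho(c(m),\theta)$. Fix $\theta$ and the codebooks, and let $K$ be large. By (\ref{vol}), the sensors act independently, and each chooses $m$ with probability $\lambda\rho(c(m),\theta)/(KM)$. Hence the list $(m_1,\dots,m_L)$ of chosen indices, ordered by sensor label, converges in total variation to the law
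\begin{equation}\label{list}
e^{-\lambda Z}\,\frac{(\lambda/M)^L}{L!}\prod_{j=1}^L\rho(c(m_j),\theta).
\end{equation}
By dominated convergence, the same holds jointly with $\theta$ and the codebooks. The labels do not matter, since the fading is i.i.d.\ and our decoder ignores it.

In the \emph{planted model}, $L$ is Poisson with mean $\lambda$ and the $m_j$ are independent and uniform. They are distinct with probability $1-o(1)$. In that case, given $\theta$, the $c(m_j)$ are independent $\mathcal N(\theta,\nu I)$ vectors, and the other source codewords are drawn from $p_0$. On lists of distinct indices, the joint law given by (\ref{list}) has density $e^{-\lambda(Z-1)}$ with respect to the planted law.

We claim that $Z\le1+o(1)$ with planted probability $1-o(1)$. For a planted codeword, $n^{-1}\log\rho\to I_c$ in probability, so its contribution to $Z$ vanishes. Split every other term according to whether $\rho\le e^{n(I_c+\eps/2)}$. The total contribution of the large terms has mean at most the probability that a planted codeword exceeds this threshold, which tends to zero. Given $\theta$, the contribution of the small terms has mean at most one and variance at most $e^{n(I_c+\eps/2)}/M\to0$. This proves the claim.

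The true probability of any event is therefore at least its planted probability minus $o(1)$. We now work in the planted model, conditioned on distinct indices and on a value $L\in\mathcal L$. Call $m_1,\dots,m_L$ \emph{true} and the other indices \emph{false}.

\emph{Step 2: the decoder.} Let $\imath_L(a;y)$ be the information density associated with $I_L$. Call $m$ \emph{plausible} if
\[
\sum_t\imath_{L'}(a_t(m);y_t)\ge N(I_{\min}-\eps)\qquad\text{for some }L'\in\mathcal L .
\]
All true indices are plausible with probability $1-o(1)$. Given $y$, the false indices are plausible independently of each other and of their source codewords. By Markov's inequality, each is plausible with probability at most $|\mathcal L|e^{-N(I_{\min}-\eps)}$.

Let $\Sigma=D_0\mathbf 1\mathbf 1^T+\nu I$, a $J\times J$ matrix. The decoder looks for $J$ distinct plausible indices whose source codewords $c_1,\dots,c_J$ satisfy
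\begin{equation}\label{test}
|c_i|^2\ge n(1-\eps)(\st+\nu)\ \text{ for all }i,\qquad
\big[\langle c_i-S,c_{i'}-S\rangle\big]_{i,i'}\preceq n(1+\eps)\Sigma .
\end{equation}
By the law of large numbers, every $J$-tuple of true indices passes this test with probability $1-o(1)$.

\emph{Step 3: false indices.} Consider a tuple with $j\ge1$ false indices, and condition on $S$ and its true codewords. Let $\Sigma_j$ be the Schur complement of the true block in $\Sigma$. Since $\Gamma=1+JD_0/\nu$, concavity of the logarithm gives
\[
\det\Sigma_j=\nu^j\,\frac{1+JD_0/\nu}{1+(J-j)D_0/\nu}\le\nu^j\,\Gamma^{j/J}.
\]
Regress the false vectors $c_i-S$ on the true ones, using the coefficients determined by $\Sigma$. Under (\ref{test}), the residuals have Gram matrix at most $n(1+\eps)\Sigma_j$. The false codewords thus lie in an ellipsoid of volume at most
\[
(2\pi e(1+\eps))^{nj/2}(\det\Sigma_j)^{n/2}.
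\]
Under the first condition in (\ref{test}), their joint density is at most $(2\pi(\st+\nu))^{-nj/2}e^{-nj(1-\eps)/2}$. So (\ref{test}) holds with probability at most
\[
\exp\{nj(-I_c+\eps+(\log\Gamma)/(2J))\}.
\]
There are $O(M^j)$ such tuples. The probability that one of them is accepted is therefore at most a constant times
\[
\exp\Big\{j\Big[n\Big(2\eps+\frac{\log\Gamma}{2J}\Big)-N(I_{\min}-\eps)\Big]\Big\}.
\]
This tends to zero if $\eps$ is small enough.

\emph{Step 4: distortion and power.} Let $\bar c$ be the mean of the accepted codewords, and put $\hat\theta=S+(1-1/\Gamma)(\bar c-S)$. If no tuple is accepted, put $\hat\theta=0$. With probability $1-o(1)$, every true tuple gives
\[
\frac{|\hat\theta-\theta|^2}{n}\le\frac{D_0}{\Gamma^2}+\Big(1-\frac1\Gamma\Big)^2\frac\nu J+o(1)=\frac{D_0}{\Gamma}+o(1).
\]
Project $\hat\theta$ onto the ball of squared radius $2n\st$. When $\theta$ is in this ball, the projection does not increase the error, and the error per sample is at most $8\st$. The event that $\theta$ is outside the ball contributes $o(1)$. The average distortion is thus at most $D_0/\Gamma+8\st\delta_J+o(1)$.

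For every source codebook, $\E\varphi(c(m)-x_k)=p_0(c(m))$. The power is therefore at most $\lambda\sum_m|a(m)|^2/(MN)$, which converges in probability to $\lambda\E|a|^2$. Some realization of the codebooks meets both requirements. \hfill$\blacksquare$

\subsection*{B. Proof of Theorem \ref{wide}}

The lower bound is (\ref{cut}). Fix $\eta\in(0,1)$, and take $S=0$, $D_0=(1+\eta)\st$ and $\Gamma=e^{2(1-\eta)\En}$. Let $a=\sqrt B$ with probability
\[
\delta=\frac{(1-\eta/2)\En}{\lambda bB},
\]
and $a=0$ otherwise. Then $\lambda\E|a|^2<\En/b$.

We have $I_L\ge\delta\,\KL(P_{y|a_1=\sqrt B}\|P_y)$. As $b\to\infty$ with $J$ and $B$ fixed, these two laws tend to $\CN(0,1+B)$ and $\CN(0,1)$. By lower semicontinuity of relative entropy,
\[
\liminf_{b\to\infty}bJI_{\min}\ge\Big(1-\frac\eta2\Big)\frac J\lambda\Big(1-\frac{\log(1+B)}B\Big)\En .
\]
For large $J$ and $B$ this exceeds $(1-\eta)\En$, and $\nu>\sigma^2$. Proposition \ref{scheme} then applies for all large $b$. Letting $J\to\infty$ and $\eta\to0$ gives the first limit. The second follows by adding silent sensors and idle channel uses to a fixed code. \hfill$\blacksquare$

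\subsection*{C. Achievability in Theorems \ref{narrow} and \ref{finite}}

Let $P$ be large and put $Q=\lfloor\frac12\log P\rfloor$.

\emph{The anonymous layer.} For $i=1,\dots,Q$, let $a=e^{i/2}$ with probability $1/(Ji)$, and call $i$ its level. Otherwise let $a=0$, with level $0$. For $L\le2J$ we have $L\,\E|a|^2<4\sqrt P$. We show that, for all large $J$,
\begin{equation}\label{loglog}
JI_{\min}\ge\log Q-10 .
\end{equation}

If $m$ is the largest of at least $J$ independent levels, then for $1\le i\le Q$,
\[
\Prob\{m<i\}\le\exp\Big(-\sum_{i'=i}^Q\frac1{i'}\Big)\le\frac{i}{Q+1}.
\]
Writing $m\vee1=\max\{m,1\}$, we obtain
\begin{equation}\label{top}
\E\log\frac{Q}{m\vee1}\le\int_0^{\log Q}\frac{\lceil Qe^{-w}\rceil}{Q+1}\,dw\le2 .
\end{equation}

Fix $L\in\mathcal L$. Let $i_1,\dots,i_L$ be the levels, $i_*$ their maximum, $y=\sum_jh_ja_j+z$, and $\zeta=\log|y|^2$. Let $m$ be the maximum of $i_2,\dots,i_L$. Then (\ref{top}) gives
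\[
\E\sum_{j:\,i_j\ge1}e^{i_j-i_*}=\frac LJ\,\E\sum_{i=1}^Q\frac{e^{-(m-i)^+}}{i}\le2\Big(2+\E\log\frac Q{m\vee1}\Big)\le8 .
\]
Now $|y|^2$ is $1+\sum_j|a_j|^2$ times an independent unit exponential variable, whose logarithm has mean absolute value less than $2$. Hence $\E|\zeta-i_*|\le2+\log9<4.2$.

Put $f(i,y)=\log(1+ie^{-|\zeta-i|})\ge0$. For a level $i'$ independent of $y$, the variational formula for relative entropy gives
\[
I_L\ge\E f(i_1,y)-\big(\E e^{f(i',y)}-1\big).
\]
The bracket equals $J^{-1}\E\sum_{i=1}^Qe^{-|\zeta-i|}$, which is at most $3/J$. By symmetry and (\ref{top}),
\[
L\,\E f(i_1,y)\ge\E f(i_*,y)\ge\E\log(i_*\vee1)-\E|\zeta-i_*|\ge\log Q-6.2 .
\]
Since $L/J\to1$ uniformly on $\mathcal L$, (\ref{loglog}) follows.

\emph{The identified layer.} Set aside
\[
K_0=\Big\lfloor\frac{b(\frac12\log P-4)}{R_0}\Big\rfloor\ \text{sensors},\qquad R_0=\tfrac12\log(2\pi e(\gamma+2)).
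\]
Each rounds every sample at random, without bias, to a neighboring multiple of $\sigma$. This adds variance at most $\sigma^2/4$, and the result has entropy less than $R_0$ per sample. Let $S$ be the average of the $K_0$ rounded vectors. Then $|\theta-S|^2\le nD_0$ with probability tending to one, where $D_0=2\sigma^2/K_0$.

These sensors compress their rounded vectors losslessly and send them by time division, with Gaussian codebooks of power $P/2$. The volunteers transmit at the same time, and the total power is below $P$.

The reduction to the planted model is unaffected, since the identified sensors have the same law given $\theta$ in both models. In the planted model, given distinct indices and $L\in\mathcal L$, the volunteers' signal plus the channel noise is i.i.d.\ over time. It is independent of the inputs and fading of the identified sensors, and its variance is at most $5\sqrt P$. Gaussian noise is the worst noise for a Gaussian input. So for each of the finitely many $L$, the identified layer has mutual information at least
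\[
\E\log\big(|h_{1,1}|^2\sqrt P/10\big)\ge\tfrac12\log P-3
\]
per channel use. By the coding theorem for a finite compound channel, the fusion center decodes this layer with vanishing error probability. It thereby obtains $S$ and subtracts the layer exactly.

Steps 2--4 of Appendix A now apply with $\Gamma=(e^{-11}Q)^{2b}$, by (\ref{loglog}). Letting $J\to\infty$ gives
\[
D_\infty(b,P)\le\frac{2\sigma^2}{K_0}\,(e^{-11}Q)^{-2b}=O\big((\log P)^{-1-2b}\big).
\]
The identified layer alone, with $\min\{K,K_0\}$ sensors, gives the upper bounds in Theorem \ref{finite}. Rotating the active sensors over successive blocks equalizes their powers. \hfill$\blacksquare$

\subsection*{D. Proof of the Converse Bounds (\ref{conv1}) and (\ref{conv2})}

By Markov's inequality, the encoders' randomness can be frozen at a value for which the power is at most $3P$ and the distortion at most $3D$. This only changes $\kappa$, so we assume deterministic encoders. Write $x=(x_k)$ and $u=(u_t)$.

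Lemma \ref{prot} bounds what a public discussion can reveal about $\theta$. Lemma \ref{stab} shows that, given an efficient description of $u$, the channel output adds little. Lemma \ref{find} produces such a description by public discussion. We use two published results.
\begin{itemize}
\item \emph{Reverse hypercontractivity} \cite{Bo}. Let $\xi,\omega$ be independent standard Gaussian vectors, let $g\ge0$ be bounded, and let $0<p<1$. Then
\begin{equation}\label{borell}
\E_\xi\log\E_\omega\, g(\sqrt{1-p}\,\xi+\sqrt p\,\omega)\ge\frac1p\log\E g(\omega)^p .
\end{equation}
\item \emph{Strong functional representation} \cite{LE}. If $I=I(X;Y|U)$ is finite, then $Y$ can be realized as a function of $(X,U,T)$, with $T$ independent of $(X,U)$, so that $H(Y|U,T)\le I+\log_2(I+1)+4$ in bits. In nats this implies $H(Y|U,T)\le2I+3$.
\end{itemize}

An \emph{assisted protocol} is an almost surely finite sequence of public announcements. The past announcements determine whether it stops and who speaks next. There are three kinds of speakers.
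\begin{itemize}
\item A public coin, whose law depends only on the past.
\item A sensor $k$, whose announcement has a bounded density (discrete or continuous) depending on the past and on $x_k$.
\item A helper, who announces one bit. The helper may use the past, $\theta$, $x$, and any variables drawn before the start.
\end{itemize}
Coins and sensors use fresh randomness. Let $V$ be the transcript and $A$ the expected number of helper bits.

\begin{lemma}\label{prot}
For every assisted protocol and every $s>1$,
\[
I(\theta;V)\le\frac n2\log(1+s\gamma)+A\log2+\frac{I(x;V|\theta)}{s-1}.
\]
\end{lemma}

\begin{IEEEproof}
Assume that $A$ and $R=I(x;V|\theta)$ are finite. Let $f(v|\theta,x)$ be the density of the transcript. Let $q(v|x)$ be its density when the helper is replaced by a fair coin. Then $q$ has mass at most one, it factors as $\prod_kq_k(v,x_k)$ with each $q_k(v,\cdot)$ bounded, and
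\[
\E\log\frac{f(V|\theta,x)}{q(V|x)}\le A\log2 .
\]
Put $p=1-1/s$ and $\theta'=\theta+\sigma\xi/\sqrt s$, where $\xi$ is an independent standard Gaussian vector. Define
\[
\bar q(v|\theta')=\prod_k\E_\omega\,q_k(v,\theta'+\sigma\sqrt p\,\omega).
\]
This is a mixture of the densities $q(\cdot|x)$, so it also has mass at most one. Hence
\[
I(\theta;V|\theta')\le\E\log\frac{f(V|\theta)}{\bar q(V|\theta')}.
\]

Condition on $(\theta,V)$, under which $\xi$ is still standard Gaussian. Let $\Delta_k$ be the relative entropy of the conditional law of $\omega_k$ from the standard Gaussian law. Apply (\ref{borell}) to $q_k(V,\theta+\sigma\,\cdot)$, and then the Gibbs variational inequality. Summing over $k$ gives
\[
\E_\xi\log\bar q(V|\theta')\ge\E[\log q(V|x)\mid\theta,V]-\frac1p\sum_k\Delta_k .
\]
The $x_k$ are independent given $\theta$, so $\sum_k\E\Delta_k=\sum_kI(x_k;V|\theta)\le R$. Also $\E\log[f(V|\theta,x)/f(V|\theta)]=R$. Therefore
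\[
I(\theta;V|\theta')\le A\log2-R+R/p=A\log2+R/(s-1).
\]
Adding $I(\theta;\theta')=\frac n2\log(1+s\gamma)$ completes the proof.
\end{IEEEproof}

A \emph{cover} is a random list $C=(m_t,d_t)_{t\le N}$ of centers $m_t\in\mathbb C^K$ and scales $d_t$, taking countably many values, such that $1+|u_t-m_t|^2\le d_t$ for all $t$ almost surely. Its cost is
\[
\Phi(C)=\frac18H(C)+\E\sum_t\log d_t .
\]
Let $\Phi^*$ be the infimum of the cost over all covers jointly distributed with $u$.

We will use the bound $H(j)\le(\E j+1)\log2$, valid for any nonnegative integer variable $j$. Taking $m_t=0$ and $\log d_t=\lceil\log(1+|u_t|^2)\rceil$ shows that $\Phi^*\le2N\ell$.

\begin{lemma}\label{stab}
Let $C$ be a cover with $\Phi(C)\le\Phi^*+8N$. Suppose that $(G,u,C)$ is independent of the fading and the channel noise, and that $I_G=I(G;u|C)$ is finite. Then
\[
I(G;y|h,C)\le\tfrac12I_G+13N .
\]
\end{lemma}

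\begin{IEEEproof}
Write $\mathsf h$ for differential entropy. Since $\E[\,|y_t-h_t^Tm_t|^2\mid C]\le d_t$,
\[
\mathsf h(y|h,C)\le\E\sum_t\log(\pi e\,d_t).
\]
Let $\mu$ be the conditional law of $u$ given $(G,C)$, and let $\phi$ be the $\CN(0,1)$ density. The density of $y$ given $(G,h,C)$ is $\int\prod_t\phi(y_t-h_t^Tu'_t)\,\mu(du')$. For every fixed vector $w$,
\[
\E\phi(h_t^Tw+z_t)=\frac1{\pi(2+|w|^2)}\le\frac{1}{\pi(1+|w|^2)} .
\]
Jensen's inequality over $(h,z)$, given $(G,u,C)$, now bounds $\mathsf h(y|G,h,C)$ from below. We obtain
\begin{equation}\label{ker}
I(G;y|h,C)\le N+\E\log\int\psi(u,u')\,\mu(du'),\qquad
\psi(u,u')=\prod_t\frac{d_t}{1+|u_t-u'_t|^2}.
\end{equation}

Given $(G,u,C)$, draw $W$ from the law proportional to $\psi(u,u')\mu(du')$. The last term in (\ref{ker}) equals
\[
\E\log\psi(u,W)-\E\,\KL(P_{W|G,u,C}\|\mu).
\]
The relative entropy term is at least $I_W=I(u;W|G,C)$. By Jensen's inequality it is at most $\E\int\sum_t\log(1+|u_t-u_t'|^2)\,\mu(du')$, which is finite. Put
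\[
j_t=\max\Big\{0,\Big\lfloor\log\frac{d_t}{1+|u_t-W_t|^2}\Big\rfloor\Big\},\qquad\Lambda=\E\sum_tj_t<\infty .
\]
Then (\ref{ker}) gives
\begin{equation}\label{gain}
I(G;y|h,C)\le2N+\Lambda-I_W .
\end{equation}

Form a list $C'$ from $C$ by replacing $(m_t,d_t)$ with $(W_t,d_te^{-j_t})$ whenever $j_t>0$. It satisfies the covering inequalities, and
\[
I(u;C'|C)\le I_G+I_W+(\Lambda+N)\log2 .
\]
Apply strong functional representation to $C'$, conditionally on $C$. For almost every fixed value of the independent variable $T$, the result is a cover. Averaging its cost over $T$ gives
\[
\Phi^*\le\Phi(C)-\Lambda+\tfrac14\big(I_G+I_W+(\Lambda+N)\log2\big)+\tfrac38 .
\]
Since $\Phi(C)\le\Phi^*+8N$, it follows that $\Lambda\le\frac12(I_G+I_W)+11N$. Substituting in (\ref{gain}) proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{find}
There are two assisted protocols, with parameters
\begin{align*}
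\text{(I)}\quad&r=32\ell,&&A\le32N+N\log_2\ell,\\
\text{(II)}\quad&r=32(\ell+\log K),&&A\le32N .
\end{align*}
For each of them $I(x;V|\theta)\le71Nr$, and a cover $\hat C$ with $\Phi(\hat C)\le\Phi^*+8N$ can be generated from $V$ and independent randomness.
\end{lemma}

\begin{IEEEproof}
Take a cover of cost at most $\Phi^*+N$, generated from $u$, and round its scales up to powers of $e$. This gives a cover $C=(m_t,d_t)$ with
\[
\Phi(C)\le\Phi^*+2N\le4N\ell .
\]
In particular $H(C)\le Nr$ and $\E\sum_t\log d_t\le4N\ell$. Only the helper knows $C$.

\emph{Step 1: the protocols.} All parties keep a weight $w(c)$ on each possible value $c$ of $C$, initially its probability. The times $t=1,\dots,N$ are handled in turn, and the weights are carried from one time to the next.

At time $t$, the helper first announces in unary the least integer $a_t\ge1$ with $|u_t|^2\le e^{a_tr}$. Put $r_t=a_tr$ and $\eps_t=e^{-r_t}/4$. Since $r_t\le r+\log(1+|u_t|^2)$,
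\begin{equation}\label{rt}
\E\sum_tr_t\le2Nr .
\end{equation}
Let $\tilde m_t(c)$ be the projection of the center $m_t(c)$ onto the ball of squared radius $e^{r_t}$, and put $e_c=\eps_t|u_t-\tilde m_t(c)|^2$. Then $e_c\le1$ for all $c$, and $e_C\le\eps_td_t$.

The protocol now runs steps $i=1,2,\dots$. Call $c$ \emph{awake} at step $i$ if $i\eps_td_t(c)\le r_t$. Thus $C$ is awake up to step $i_t^*=\lfloor r_t/(\eps_td_t)\rfloor$. Let $\bar w$ be the weights restricted to the awake values and normalized. Step $i$ has three parts.
\begin{enumerate}
\item A public coin draws $c$ from $\bar w$ and sets $v_i=\tilde m_t(c)$. If no value is awake, $v_i=0$.
\item The sensors announce the coordinates of $o_i=\sqrt{\eps_t}\,u_t+\xi_i$, where $\xi_i\sim\CN(0,I)$.
\item Each awake weight is multiplied by $\exp(-\frac12|o_i-\sqrt{\eps_t}\,\tilde m_t(c)|^2)$. The awake weights are then rescaled to their previous total.
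\end{enumerate}

The two protocols differ only in when these steps stop.

In (I), the helper announces $\log d_t$ before the first step, and the last step is $i_t^*+1$. The integer $\log d_t$ is divided by $\lceil\ell\rceil$. The quotient plus one is sent in unary and the remainder in binary. In expectation this takes at most $7N+N\log_2\ell$ bits in all.

In (II), each step ends with a poll. The sensors are asked in order until one raises a flag, which sensor $k$ does with probability $\min\{1,\eps_t|u_{t,k}-v_{i,k}|^2/r_t\}$. After a flag, the helper announces whether $i>i_t^*$, and the steps stop if so. They stop in any case after step $i_t^{\max}=\lfloor r_t/\eps_t\rfloor+1$.

In both protocols the number $n_t$ of steps satisfies $r_t/(\eps_td_t)<n_t\le i_t^{\max}$. Put
\[
\hat m_t=\frac1{n_t}\sum_iv_i,\qquad d_t^0=\max\Big\{1,\frac{r_t}{\eps_tn_t}\Big\}\le d_t .
\]
Finally, the helper announces in unary the least integer $g_t\ge1$ with $1+|u_t-\hat m_t|^2\le g_td^0_t$.

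\emph{Step 2: prediction error.} Let $S_t=\sum_{i\le n_t}\eps_t|u_t-v_i|^2$. Write $S_t=S_t'+S_t''$, where $S_t'$ covers the steps $i\le i_t^*$. Condition on $(u,C)$, which bounds the number of steps, and on the past.

Up to a factor common to all $c$, the multiplier of $w(c)$ is
\[
\exp\big(-e_c/2-\sqrt{\eps_t}\,\mathrm{Re}\langle u_t-\tilde m_t(c),\xi_i\rangle\big).
\]
Its mean is $e^{-e_c/4}\le1-e_c/5$, and its logarithm has mean $-e_c/2$. By Jensen's inequality, at a step where $C$ is awake, the expected increase of $\log w(C)$ is at least
\[
-\frac{e_C}2+\frac15\sum_c\bar w(c)e_c .
\]
The sum is the conditional mean of $\eps_t|u_t-v_i|^2$. At the other steps $w(C)$ does not change, and $w(C)\le1$ always. Summing over all steps and using (\ref{rt}),
\[
\frac15\,\E\sum_tS'_t\le H(C)+\frac12\,\E\sum_ti_t^*\eps_td_t\le2Nr .
\]

In (I), $S''_t\le1$. In (II), step $i$ yields a flag with conditional probability between $\eps_t|u_t-v_i|^2/(2r_t)$ and $\eps_t|u_t-v_i|^2/r_t$. At most one flag occurs after step $i_t^*$, so $\E[S''_t\mid u,C]\le2r_t$. In both protocols, therefore,
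\begin{equation}\label{St}
\E\sum_tS_t\le14Nr .
\end{equation}
In (II), the number $F_t$ of flags also satisfies $\E\sum_tr_tF_t\le14Nr$.

\emph{Step 3: helper bits and information.} By convexity, $|u_t-\hat m_t|^2\le S_t/(\eps_tn_t)\le d_t^0S_t/r_t$. Hence $g_t\le2+S_t/r$ and $\E\sum_tg_t\le16N$. Also $\E\sum_ta_t\le2N$ and, in (II), $\E\sum_tF_t\le14N$. These give the stated bounds on $A$.

Next, $I(x;V|\theta)\le\E\log[f(V|\theta,x)/q_0(V)]$ for any density $q_0$ of mass at most one. Let $q_0$ use fair helper bits and the same public coins, and let it draw $o_i$ from $\CN(\sqrt{\eps_t}\,v_i,I)$. In (II), let each poll end with a flag from any given sensor with probability $1/(K(i_t^{\max}+1))$.

The helper contributes at most $A\log2$ to the expectation. The $o_i$ contribute $\E\sum_tS_t$. In (II), the polls at time $t$ contribute at most
\[
1+F_t\log\big(K(i_t^{\max}+1)\big)\le1+4r_tF_t .
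\]
By (\ref{St}), the total is at most $A\log2+N+70Nr\le71Nr$.

\emph{Step 4: the cover.} Both $\hat m_t$ and $m_t$ are close to $u_t$, so almost surely
\[
d_t^0\le d_t,\qquad|\hat m_t-m_t|\le2\sqrt{g_td_t}.
\]
These relations involve only $(V,C)$. Using independent randomness, draw $C'=(m_t',d_t')$ from the conditional law of $C$ given $V$. Then $(V,C')$ has the same law as $(V,C)$ and satisfies the same relations. Hence
\[
\sqrt{1+|u_t-m'_t|^2}\le\sqrt{g_td_t^0}+|\hat m_t-m'_t|\le3\sqrt{g_td'_t},
\]
and $\hat C=(m'_t,9g_td'_t)$ is a cover.

A positive integer variable $g$ has entropy at most $\log(e\,\E g)$. Since $\E\sum_tg_t\le16N$, concavity gives
\[
\Phi(\hat C)\le\Phi(C)+\tfrac18N\log(16e)+N\log144\le\Phi^*+8N .
\]
\end{IEEEproof}

We now combine the lemmas. Let $G=\theta+\sqrt D\,\xi$ with an independent standard Gaussian vector $\xi$, and put
\[
I_0=I(G;\theta)=\frac n2\log\Big(1+\frac{\st}D\Big).
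\]
Since $\E|G-\hat\theta|^2=2nD$, the Gaussian bound on entropy gives $I(G;y|h)\ge I_0-\frac n2\log2$.

Run either protocol of Lemma \ref{find}, independently of the channel. By data processing, $I(G;u|\hat C)\le I_0-I(G;\hat C)$ and $I(G;\hat C)\le I(\theta;V)$. Lemma \ref{stab} gives
\[
I(G;y|h)\le I(G;\hat C)+I(G;y|h,\hat C)\le\tfrac12I(G;\hat C)+\tfrac12I_0+13N .
\]
Therefore
\[
I_0\le I(\theta;V)+n\log2+26N .
\]
Apply Lemma \ref{prot} with $s=1+71r$, and recall that $N\le bn$. Protocol (I) yields
\[
1+\frac{\st}D\le4e^{100b}(1+s\gamma)\,\ell^{2b},\qquad s\le2300\,\ell,
\]
which implies (\ref{conv1}). Protocol (II) yields
\[
1+\frac{\st}D\le4e^{100b}(1+s\gamma),\qquad s\le2300(\ell+\log K),
\]
which implies (\ref{conv2}). \hfill$\blacksquare$

\end{document}
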